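# A short proof of the Cao–Parker inequality in quaternionic hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Cao and Parker's version of Jørgensen's inequality for subgroups of $\mathrm{Sp}(n,1)$ with a loxodromic generator. In place of Jørgensen's iteration and its convergence analysis, we take the infimum $\tau$ of a single cross-ratio. A rescaling shows that $\tau>0$. One conjugation then gives $\tau\le M(1+\tau)\tau$, and the theorem follows.

## 1. Introduction

### The theorem

Let $\mathbb H^{n,1}$ be the right quaternionic vector space of columns $x=(x',x_+,x_-)\in\mathbb H^{n-1}\times\mathbb H\times\mathbb H$, with the Hermitian form

$$
\langle x,y\rangle=y^*Jx=y'^*x'-\bar y_+x_--\bar y_-x_+ .
$$

The group preserving this form is $\mathrm{Sp}(n,1)$. A vector $x\neq0$ is *null* if $\langle x,x\rangle=0$, and the boundary $\partial\mathbf H^n_{\mathbb H}$ of quaternionic hyperbolic space is the set of null lines. A subgroup is *elementary* if it has a finite orbit in $\mathbf H^n_{\mathbb H}\cup\partial\mathbf H^n_{\mathbb H}$. The modulus of the cross-ratio of four boundary points, computed with any null lifts, is

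$$
\bigl|[z_1,z_2,w_1,w_2]\bigr|
=\frac{|\langle w_1,z_1\rangle|\,|\langle w_2,z_2\rangle|}{|\langle w_1,z_2\rangle|\,|\langle w_2,z_1\rangle|}.
$$

A loxodromic element $g$ is conjugate in $\mathrm{Sp}(n,1)$ to a matrix

$$
\operatorname{diag}(L,\lambda,\bar\lambda^{-1}),\qquad
L=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-1}),\quad |\lambda_i|=1,\quad |\lambda|>1 .
$$

Put $\delta=\max_i|\lambda_i-1|$, with $\delta=0$ if $n=1$, and

$$
M=M_g=2\delta+|\lambda-1|+|\bar\lambda^{-1}-1| .
$$

**Theorem** (Cao–Parker [2, Theorem 1.1]). *Let $g\in \mathrm{Sp}(n,1)$ be loxodromic, with fixed points $u,v$ and $M<1$. Let $h\in\mathrm{Sp}(n,1)$ satisfy*

$$
\bigl|[h(u),u,v,h(v)]\bigr|^{1/2}\,\bigl|[h(u),v,u,h(v)]\bigr|^{1/2}<\frac{1-M}{M^2}.
$$

*Then the group generated by $g$ and $h$ is elementary or not discrete.*

### Previous results

Jørgensen [8] proved the original inequality, for $\mathrm{SL}(2,\mathbb C)$. Cross-ratio versions were obtained by Jiang, Kamiya and Parker [7] for the complex hyperbolic plane, by Kim [10] and Markham [11] for $\mathrm{Sp}(2,1)$, and by Cao [1] for $\mathrm{Sp}(n,1)$. Markham and Parker [12] carried Jørgensen's method over to Möbius maps of metric spaces. The theorem above strengthens the criteria of [1, 10, 11] and has been used as a discreteness test, for example in [6].

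The only proof of the theorem that I know is the one in [2]. Like its predecessors, it follows Jørgensen's method. It studies the sequence $h_{k+1}=h_kgh_k^{-1}$ and treats shared fixed points separately, using a theorem of Kamiya [9]. In the remaining case it estimates the entries of $h_k$ precisely enough to show that $g^{-k}h_{2k}g^k$ has a convergent subsequence.

### What is new

The contribution here is the proof. It uses neither of these sequences, no asymptotics of matrix entries, and no separate case for shared fixed points. Their place is taken by one rescaling (Lemma 2) and an infimum. Beyond linear algebra, we use only that a discrete subgroup has finite intersection with every compact set.

Several ingredients are borrowed, and all of them are proved below.

- The inequalities of Lemma 1 appear in [1, 2]. Part (a) is Ptolemy's inequality (see also Platis [13]), which we prove in the manner of Cygan's triangle inequality [4].
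- Conjugating $g$ and rescaling by powers of $g$ are Jørgensen's ideas.
- Arguing with an extremal element is a classical device. Compare the use of minimal distances between axes by Gehring and Martin [5].
- Lemma 2 is a matrix form of the familiar fact that the lifts of a closed geodesic cannot accumulate.

## 2. The proof

Conjugate so that $g=\operatorname{diag}(L,\lambda,\bar\lambda^{-1})$, and put $r=|\lambda|$. Since $M<1$, we have $1<r<2$. The fixed points of $g$ are spanned by $\mathbf u=(0,1,0)$ and $\mathbf v=(0,0,1)$.

For $f\in\mathrm{Sp}(n,1)$, write its last two columns as $f\mathbf u=(\alpha,a,c)$ and $f\mathbf v=(\beta,b,d)$. Define $s(f),t(f)\ge0$ by

$$
s(f)^2=|ad|=|\langle f\mathbf u,\mathbf v\rangle|\,|\langle f\mathbf v,\mathbf u\rangle|,\qquad
t(f)^2=|bc|=|\langle f\mathbf u,\mathbf u\rangle|\,|\langle f\mathbf v,\mathbf v\rangle| .
$$

Both are symmetric in $\mathbf u$ and $\mathbf v$, so the labelling of the fixed points does not matter. Since $\langle h\mathbf u,h\mathbf v\rangle=\langle\mathbf u,\mathbf v\rangle=-1$, the hypothesis of the theorem reads

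$$
s(h)\,t(h)<(1-M)/M^2 .
$$

We will repeatedly use that every null vector $x$ satisfies

$$
|x'|^2=2\operatorname{Re}(\bar x_+x_-)\le 2|x_+||x_-| . \tag{1}
$$

**Lemma 1.** *For every $f\in\mathrm{Sp}(n,1)$:*

*(a) $|s(f)-1|\le t(f)$;*

*(b) $t(f^{-1}gf)\le M\,s(f)\,t(f)$.*

*Proof.* (a) Put $D(x,y)=|\langle x,y\rangle|^{1/2}$. We claim that any four null vectors satisfy

$$
D(x,y)D(z,w)\le D(x,z)D(y,w)+D(x,w)D(y,z).
$$

This is trivial if $\langle z,w\rangle=0$. Otherwise, by homogeneity, we may assume $\langle z,w\rangle=-1$. Choosing an orthonormal basis of the positive definite space $\{z,w\}^\perp$ gives coordinates in which $(z,w)=(\mathbf u,\mathbf v)$. The claim now follows from Cauchy–Schwarz and (1):

$$
|\langle x,y\rangle|\le|x'||y'|+|x_-y_+|+|x_+y_-|
\le\bigl(|x_-y_+|^{1/2}+|x_+y_-|^{1/2}\bigr)^2 .
$$

For the vectors $\mathbf u,\mathbf v,f\mathbf u,f\mathbf v$, the three products in the claim are $1$, $s(f)$ and $t(f)$. The vectors may be taken in any order, so each of these numbers is at most the sum of the other two.

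(b) If $x$ is null, then

$$
\langle gx,x\rangle=\langle gx-x,x\rangle
=x'^*(L-I)x'-\bar x_+(\bar\lambda^{-1}-1)x_--\bar x_-(\lambda-1)x_+ .
$$

Hence $|\langle gx,x\rangle|\le M|x_+||x_-|$ by (1). Taking $x=f\mathbf u$ and $x=f\mathbf v$ gives

$$
t(f^{-1}gf)^2=|\langle gf\mathbf u,f\mathbf u\rangle|\,|\langle gf\mathbf v,f\mathbf v\rangle|
\le M^2|ac||bd|=M^2s(f)^2t(f)^2. \qquad\square
$$

Now let $\Gamma$ be a discrete subgroup containing $g$, and let $S$ be the set of elements of $\Gamma$ that do not preserve the pair $\{u,v\}$.

**Lemma 2.** *There is $\varepsilon>0$ such that $t(f)^2>\varepsilon$ for all $f\in S$.*

*Proof.* Let $F$ be the set of $f\in\Gamma$ with $|a|,|b|,|c|,|d|\le4$. By (1), the last two columns of these matrices are uniformly bounded. So are the other columns, because the identity $fJf^*=J$ gives $|y'|^2\le1+2|y_+||y_-|$ for each row $(y',y_+,y_-)$ of $f$. Since $\Gamma$ is discrete, $F$ is finite. Choose $\varepsilon\in(0,1)$ smaller than the modulus of every non-zero entry of every matrix in $F$.

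Let $f\in S$. We may assume $t(f)<1$, so that $0<|ad|<4$ by Lemma 1(a). At least one of $b,c$ is non-zero, since otherwise (1) gives $\alpha=\beta=0$ and $f$ fixes both $u$ and $v$.

Multiplying $f$ on either side by a power of $g$ keeps it in $S$ and does not change $t(f)$. We do this in two steps.

1. Replacing $f$ by $g^if$ multiplies $|a|$ by $r^i$ and $|d|$ by $r^{-i}$. Since $1<r<2$, we can arrange $1\le|a|<2$. Then $|d|<4$.
2. Replacing $f$ by $g^jfg^{-j}$ preserves $|a|$ and $|d|$, and multiplies $|b|$ by $r^{2j}$ and $|c|$ by $r^{-2j}$. Since $1<r^2<4$, we can arrange that one of $|b|,|c|$ lies in $[\varepsilon/4,\varepsilon]$.

Now $f\notin F$, by the choice of $\varepsilon$. So the other one of $|b|,|c|$ exceeds $4$, and $|bc|>\varepsilon$. $\square$

**Proof of the theorem.** Suppose that the group $\Gamma$ generated by $g$ and $h$ is discrete and non-elementary. Then $h\in S$, and $\tau=\inf_{f\in S}t(f)$ is positive by Lemma 2.

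We first check that $f\in S$ implies $f^{-1}gf\in S$. By (1), a boundary point other than $u$ and $v$ has $x_+x_-\ne0$. Its $g$-orbit is infinite, because $g$ multiplies $|x_+|/|x_-|$ by $r^2$. Thus $\{u,v\}$ is the only pair of boundary points preserved by $g$. For $f\in S$, it follows that $g$ does not preserve $\{f(u),f(v)\}$, which says that $f^{-1}gf\in S$.

Therefore, by Lemma 1, every $f\in S$ satisfies

$$
\tau\le t(f^{-1}gf)\le M\,s(f)\,t(f)\le M\bigl(1+t(f)\bigr)t(f). \tag{2}
$$

Taking the infimum over $f\in S$ gives $\tau\le M(1+\tau)\tau$. As $\tau>0$, this means $\tau\ge(1-M)/M$. Now (2) with $f=h$ gives

$$
s(h)\,t(h)\ge\frac{\tau}{M}\ge\frac{1-M}{M^2},
$$

contrary to the hypothesis. $\blacksquare$

The same proof, with $\mathbb C$ in place of $\mathbb H$, gives the theorem for $\mathrm U(n,1)$ and $\mathrm{SU}(n,1)$. For background on these groups and the normal form of a loxodromic element, see [3].

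## 3. Comparison with the original proof

In the table, $a_k,b_k,c_k,d_k$ are the entries of $h_k$ corresponding to $a,b,c,d$.

| Step in [2] | Here |
|---|---|
| Triangle inequalities for $1,s,t$, from an expansion of $\lvert\bar da+\bar bc-1\rvert^2$ and identities for quaternionic real parts | Cauchy–Schwarz and symmetry |
| Recursions for all four of $a_k,b_k,c_k,d_k$ | Only the estimate for $b$ and $c$, Lemma 1(b) |
| Claim 1: geometric decay of $\lvert b_kc_k\rvert$, by induction | The infimum in (2) |
| Claim 2: the case $b_kc_k=0$, by Kamiya's theorem and backward induction | No separate case: Lemma 2 covers $bc=0$, and $S$ is closed under $f\mapsto f^{-1}gf$ |
| Claim 3: limits of $\lvert a_k\rvert$ and $\lvert d_k\rvert$, weighted decay of $b_k$ and $c_k$, and limits for the nine blocks of $g^{-k}h_{2k}g^k$ | Two rescalings of one matrix, Lemma 2 |

The main saving is in the last row. The rescaling $g^{-k}h_{2k}g^k$ is prescribed in advance, so one must prove that $b_k$ and $c_k$ each behave at a rate that suits it. When the powers of $g$ are chosen after the matrix is given, only the products $|ad|$ and $|bc|$ matter, and no rates are needed.
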